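\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Mbar}{\overline M}
\numberwithin{equation}{section}

\begin{document}

\title{The monodromy of Kodaira fibrations in genus three and in genus $(p-1)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all connected monodromy groups of Kodaira fibrations of genus three. Hodge theory allows six types of groups, four of which depend on a number field or a quaternion algebra. We show that every one of these groups occurs. The unitary groups are realized by a suitable choice of lattice, and $\Sp_4$ by the level sets of a Borcherds product. We also construct, for every prime $p\ge 11$, a Kodaira fibration of genus $(p-1)/2$ whose Jacobians have real multiplication by a field of degree equal to the genus. Its very general fiber has a simple Jacobian.
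\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In~\cite{Kod} Kodaira found the first non-isotrivial families of smooth curves $f\colon X\to B$ over a complete curve. Such families are now called Kodaira fibrations, and they exist for every fiber genus $g\ge3$. The group $\pi_1(B)$ acts on $V=H_1(f^{-1}(b),\QQ)$. The identity component of the Zariski closure of its image is the \emph{connected monodromy group}
\[
 G_f\subset\Sp(V).
\]
Which groups arise in this way? This is part of the existence problem for Kodaira fibrations raised by Catanese~\cite[Section~1]{Cat}. Necessary conditions were given by Arapura~\cite{Ara}.

There are two classical sources of examples. A general complete intersection curve in the Satake compactification of $M_g$ has $G_f=\Sp_{2g}$; see~\cite{Cat}, and~\cite{GR} for recent Hodge-generic curves of small genus in $M_3$. Kodaira's own fibers are branched covers of a fixed curve, and their monodromy was studied by Salter and Tshishiku~\cite{ST}. Kodaira's construction is not available for $g=3$.

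The question in genus three was taken up by Flapan~\cite{Fla}. She studied the groups given by general complete intersection curves in loci of Jacobians with extra endomorphisms. This method gives types (1) and (2) below. Fibrations with monodromy-invariant classes were studied by Bregman~\cite{Bre}. Here we answer the question in genus three completely, and we give a new series of groups in higher genus.

\subsection{The six types}\label{subsec:types}
In the table, $\mathbf 1$ denotes the trivial representation.
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Type & group & $V$ & parameter\\
\midrule
(1) & $\Sp_6$ & $\QQ^6$ & \\
(2) & $\Res_{F/\QQ}\SL_2$ & $F^2$ & a totally real cubic field $F$\\
(3) & $\SU(h)$ & $K^3$ & an imaginary quadratic field $K$\\
(4) & $\Sp_4$ & $\QQ^4\oplus\mathbf 1^2$ & \\
(5) & $\Res_{F/\QQ}\SL_2$ & $F^2\oplus\mathbf 1^2$ & a real quadratic field $F$\\
(6) & $\SL_1(D)$ & $D\oplus\mathbf 1^2$ & an indefinite quaternion division algebra $D/\QQ$\\
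\bottomrule
\end{tabular}
\end{center}
In type (3), $h$ is a nondegenerate indefinite Hermitian form on $K^3$. Any two such forms are similar, so the group depends only on $K$.

\subsection{The constructions}\label{subsec:constructions}
Each group in the table belongs to a Shimura variety of abelian threefolds. We need a complete curve in this variety that misses the products of polarized abelian varieties. For the obvious polarizations in types (3)--(6), the products contain a divisor, and a general curve meets it.

In type (3) we change the lattice at finitely many primes. Hilbert reciprocity and a local calculation then leave only finitely many products. In types (4)--(6) the fibers cover a fixed elliptic curve, and the moving part of the Jacobian is a polarized abelian surface. For types (5) and (6) we take the polarization to be a sum of two ample classes. In type (4) the divisor of products is always present. We construct a nonconstant modular function that is constant on this divisor, and work inside another level set.

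In higher genus we use dihedral covers of $\PP^1$ with six moving branch points. When branch points come together, either the stable limit is still smooth or its period point lies in a set of dimension at most one.

\subsection{Results}\label{subsec:results}

\begin{theoremA}
A pair $(G,V)$ is the connected monodromy group of a Kodaira fibration of genus three, with its action on the homology of a fiber, if and only if it appears in the table of Section~\ref{subsec:types}. In particular, all the fields $F$, $K$ and all the algebras $D$ occur.
\end{theoremA}

In types (4)--(6) the fixed elliptic curve can be any elliptic curve without complex multiplication. Theorem~A is proved in Sections~\ref{sec:curves}--\ref{sec:fixed}.

\begin{theoremB}
Let $p\ge11$ be a prime and let $F=\QQ(\cos(2\pi/p))$. There is a Kodaira fibration of genus $g=(p-1)/2$ with
\[
 G_f=\Res_{F/\QQ}\SL_2,\qquad V=F^2.
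\]
The Jacobian of its very general fiber is simple, with endomorphism algebra $F$.
\end{theoremB}

The proof is in Section~\ref{sec:dihedral}. The very general fiber covers no curve of smaller positive genus, and $G_f$ has dimension only $3g$. So these fibrations come from neither of the two classical sources. The same statement for $p=7$ is a case of Theorem~A. We do not obtain a classification for $g\ge4$.

\section{Complete curves and their monodromy}\label{sec:curves}

\subsection*{Conventions}
We work over $\CC$. A principally polarized abelian variety is \emph{decomposable} if it is a nontrivial product of principally polarized abelian varieties. This is a closed condition in families. An indecomposable threefold is the Jacobian of a smooth curve~\cite{OU}. A decomposable threefold contains an elliptic curve of degree one.

Write $A_g^*$ for the Satake compactification of $A_g$. The Torelli map extends to a morphism
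\[
 \mathrm{t}\colon\Mbar_g\longrightarrow A_g^*
\]
which sends a stable curve to the Jacobian of its normalization~\cite{Nam}. It is injective on $M_g$, and $\mathrm t^{-1}(\mathrm t(M_g))=M_g$. We write $\End^0(A)=\End(A)\otimes\QQ$, and $\Hg(A)$ for the Hodge group of $A$. A finite base change does not affect $G_f$, and we make such base changes freely.

\subsection{Two lemmas}\label{subsec:lemmas}
The first lemma is the classical argument for complete curves in $M_g$.

\begin{lemma}\label{lem:cut}
Let $Z$ be an irreducible projective variety of dimension $n\ge2$, and let $W\subset Z$ be closed of dimension at most $n-2$. Every $x\in Z\setminus W$ lies on a complete irreducible curve in $Z\setminus W$.
\end{lemma}

\begin{proof}
Intersect $Z$ with $n-1$ general hyperplanes through $x$. The intersection has pure dimension one and misses $W$. Take a component through $x$.
\end{proof}

We use the normality theorem of Deligne and Andr\'e~\cite[Theorem~1]{And}. For an abelian scheme over a smooth connected variety, it says that the connected monodromy group is a normal subgroup of the derived Hodge group of a very general fiber. If the base is complete and the family is not isotrivial, this subgroup is nontrivial. Indeed, otherwise the period map would lift, on a finite cover, to a holomorphic map into a bounded domain.

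\begin{lemma}\label{lem:kodaira}
Let $\mathcal J$ be a principally polarized abelian scheme over an irreducible variety $S$, isogenous to the product of an abelian scheme $\mathcal A$ and a constant abelian variety. Let $s\in S$ be very general, and suppose that $G=\Hg(\mathcal A_s)^{\mathrm{der}}$ is almost simple over $\QQ$. Suppose that $s$ lies on a complete irreducible curve $\Gamma\subset S$ over which $\mathcal J$ is not isotrivial and all its fibers are Jacobians of smooth curves. Then there is a Kodaira fibration with these Jacobians and with $G_f=G$.
\end{lemma}

\begin{proof}
The fiber product $\Gamma\times_{A_g^*}\Mbar_g$ is a complete curve that maps to $M_g$. Pull it back to the fine moduli space of curves with level-three structure, and normalize a component. This gives a Kodaira fibration $f\colon X\to B$. After a finite base change its Jacobian is the pullback of $\mathcal J$.

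The generic Hodge group of $\mathcal A$ over $B$ contains $\Hg(\mathcal A_s)$ and is contained in the generic Hodge group over $S$. Hence it equals $\Hg(\mathcal A_s)$. Thus $G_f$ is a nontrivial connected normal subgroup of $G$, and $G_f=G$.
\end{proof}

\subsection{The list is exhaustive}\label{subsec:necessary}
Let $A$ be a simple abelian variety without complex multiplication. If $\dim A=3$, then $\End^0(A)$ is $\QQ$, a totally real cubic field, or an imaginary quadratic field acting with multiplicities $(2,1)$. If $\dim A=2$, it is $\QQ$, a real quadratic field, or an indefinite quaternion division algebra over $\QQ$. In all six cases $\Hg(A)$ is the centralizer of $\End^0(A)$ in the symplectic group~\cite[Section~2]{MZ}. The derived groups are those of the table, in the same order, and they are almost simple over $\QQ$.

Now let $f$ be a Kodaira fibration of genus three. After a finite base change, its Jacobian is isogenous to a product of abelian schemes whose very general fibers are simple. A factor of dimension one is isotrivial, since its $j$-invariant is a regular function on a complete curve. So exactly one factor is not isotrivial, and it has dimension two or three. Its very general fiber does not have complex multiplication. By the normality theorem, $(G_f,V)$ is in the table.

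\subsection{Types (1) and (2)}\label{subsec:known}
These cases are known~\cite{Cat,Fla}, and we recall the argument. In the sixfold $A_3^*$, the boundary has dimension three and the decomposable locus has dimension four. So Lemma~\ref{lem:cut} applies, and Lemma~\ref{lem:kodaira}, used on a level cover, gives type (1).

For type (2), let $S$ be a Hilbert modular variety of principally polarized threefolds with real multiplication by $F$ and a level structure. Its Baily--Borel boundary is finite. The cubic field $F$ acts on the rational homology of each isotypic factor of a fiber. Hence a nonsimple fiber is isogenous to the cube of an elliptic curve. Such fibers lie on countably many curves, so the decomposable locus has dimension at most one. The two lemmas apply again.

\section{The unitary groups}\label{sec:unitary}

Let $-m$ be the discriminant of $K$, and put $\theta=\sqrt{-m}$. On $V=K^3$ consider the forms
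\[
 h(x,y)=x_1\bar y_1-x_2\bar y_2-x_3\bar y_3,\qquad
 \psi(x,y)=\operatorname{Tr}_{K/\QQ}\bigl(h(x,y)/\theta\bigr),\qquad Q(x)=h(x,x).
\]
The form $\psi$ is symplectic, $\psi(\theta x,x)=2Q(x)$, and the lattice $\mathcal O_K^3$ is self-dual for $\psi$.

Let $\mathbf B$ be the ball of positive complex lines $\lambda\subset V_\RR=\CC^3$. Each $\lambda$ defines a complex structure $J_\lambda$ on $V_\RR$, equal to $i$ on $\lambda$ and to $-i$ on $\lambda^\perp$. It commutes with $K$, preserves $Q$, and is polarized by $\psi$, up to a fixed sign. So every self-dual $\ZZ$-lattice $\Lambda\subset V$ gives a family of principally polarized threefolds $V_\RR/\Lambda$. The family descends to a Picard modular surface $S$, the quotient of $\mathbf B$ by a neat subgroup of finite index in the stabilizer of $\Lambda$ in $\SU(h)$. The Baily--Borel boundary of $S$ is finite, and the generic derived Hodge group is $\SU(h)$.

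Call a two-dimensional $\QQ$-subspace $U\subset V$ a \emph{unimodular plane} if $\psi$ is unimodular on $U\cap\Lambda$. If the fiber at $\lambda$ is decomposable, then $J_\lambda$ preserves $U_\RR$ for some unimodular plane $U$.

\subsection{The lattice}\label{subsec:lattice}
Fix an odd prime $\ell_0$ that splits in $K$. We define $\Lambda$ by its completions $\Lambda_\ell$. It will not be stable under $\mathcal O_K$.

Suppose that $\ell\mid m$. Hermitian forms over $K_\ell$ are classified by their dimension and their determinant modulo norms, and $\det h=1$. So $V_\ell$ has an orthonormal basis $e_1,e_2,e_3$. Let $\Lambda_\ell$ be the $\ZZ_\ell$-span of
\begin{equation}\label{eq:ramified}
 u_i=\ell^{-2i}e_i,\qquad v_i=\tfrac12\ell^{2i}\theta e_i\qquad(i=1,2,3).
\end{equation}

Suppose that $\ell=\ell_0$, and choose a nonsquare $\nu\in\ZZ_\ell^\times$. Every element of $\QQ_\ell^\times$ is a norm from $K_\ell$. So $V_\ell$ has an orthogonal basis with $Q(e_1)=Q(e_3)=1$ and $Q(e_2)=-\nu$. Let $\Lambda_\ell$ consist of the vectors
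\begin{equation}\label{eq:split}
 x=\ell^{-1}(a_1e_1+a_2e_2)+a_3e_3+\ell\theta(b_1e_1+b_2e_2)+b_3\theta e_3,\qquad a_i,b_i\in\ZZ_\ell.
\end{equation}

For all other primes put $\Lambda_\ell=\mathcal O_K^3\otimes\ZZ_\ell$. Each $\Lambda_\ell$ is self-dual, so these are the completions of a self-dual lattice $\Lambda\subset V$.

\subsection{The unimodular planes}\label{subsec:planes}

\begin{lemma}\label{lem:positive}
If $U=Kx$ is a unimodular plane, then $Q(x)>0$.
\end{lemma}

\begin{proof}
Since $\psi$ is nondegenerate on $U$, we have $Q(x)\ne0$. Since $U\cap\Lambda$ is unimodular, the orthogonal projection
\[
 \pi(y)=\frac{h(y,x)}{Q(x)}\,x
\]
preserves $\Lambda$. We show that $Q(x)$ is a norm from $K_\ell$ for every prime $\ell$. By Hilbert reciprocity it is then a norm from $\CC$, hence positive.

At $\ell_0$ there is nothing to prove. Suppose that $\ell\nmid m\ell_0$. In the standard basis, the diagonal entries of $\pi$ are $\pm x_i\bar x_i/Q(x)$. They lie in $\ZZ_\ell$ and their sum is $1$, so one of them is a unit. Since $\ell$ is unramified, all units are norms, and so is $Q(x)$.

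Suppose that $\ell\mid m$, and use the orthonormal basis of~\eqref{eq:ramified}. The entries of $\pi$ are
\[
 \pi_{ij}=x_i\bar x_j/Q(x)=\alpha_{ij}+\beta_{ij}\theta,
\]
where $\alpha_{ij},\beta_{ij}\in\QQ_\ell$ and $\alpha_{ij}=\alpha_{ji}$. We have
\[
 \pi(u_j)=\sum_i\bigl(\ell^{2i-2j}\alpha_{ij}\,u_i+2\ell^{-2i-2j}\beta_{ij}\,v_i\bigr).
\]
Hence $\alpha_{ij}\in\ell^{2|i-j|}\ZZ_\ell$ and $2\beta_{ij}\in\ell^{2i+2j}\ZZ_\ell$. In particular $\pi_{ii}\in\ZZ_\ell$, and for $i\ne j$
\[
 \pi_{ii}\pi_{jj}=\pi_{ij}\bar\pi_{ij}=\alpha_{ij}^2+m\beta_{ij}^2\in\ell^4\ZZ_\ell.
\]
The diagonal entries again have sum $1$. So one of them is a unit, the other two lie in $\ell^4\ZZ_\ell$, and the unit is congruent to $1$ modulo $\ell^4$. It is therefore a square, also when $\ell=2$. Since it equals $x_i\bar x_i/Q(x)$, the number $Q(x)$ is a norm.
\end{proof}

\begin{lemma}\label{lem:isotropic}
The form $Q$ does not vanish identically on a unimodular plane.
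\end{lemma}

\begin{proof}
Let $U$ be a plane with $Q|_U=0$, and work at $\ell=\ell_0$. In the coordinates~\eqref{eq:split},
\[
 Q(x)=\ell^{-2}(a_1^2-\nu a_2^2)+(a_3^2+mb_3^2)+\ell^2m(b_1^2-\nu b_2^2).
\]
For $x\in U\cap\Lambda$, the equation $Q(x)=0$ forces $\ell\mid a_1$ and $\ell\mid a_2$. The map
\[
 x\longmapsto(a_1/\ell,\ a_2/\ell,\ a_3,\ b_3)\bmod\ell
\]
is linear on $U\cap\Lambda$. Its image is totally isotropic for $X_1^2-\nu X_2^2+X_3^2+mX_4^2$. The discriminant $-\nu m$ of this form is a nonsquare, because $-m$ is a square modulo $\ell$. So the image has dimension at most one. For $x,x'\in U\cap\Lambda$ we obtain
\[
 \psi(x,x')\equiv2(b_3a_3'-a_3b_3')\equiv0\pmod\ell.
\]
Thus $U$ is not unimodular.
\end{proof}

\subsection{Type (3)}\label{subsec:type3}
We claim that a unimodular plane $U$ is preserved by only finitely many $J_\lambda$.

If $U=Kx$, then $x$ must be an eigenvector of $J_\lambda$, so it lies in $\lambda$ or in $\lambda^\perp$. The form $h$ is negative definite on $\lambda^\perp$. Lemma~\ref{lem:positive} gives $\lambda=\CC x$.

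Otherwise $KU$ has dimension two over $K$. By Lemma~\ref{lem:isotropic}, the restriction of $Q$ to $U_\RR$ is a nonzero $J_\lambda$-invariant quadratic form. It is therefore definite, and it determines $J_\lambda$ on $U_\RR$ up to sign. This determines $J_\lambda$, up to sign, on the complex plane $(KU)_\RR$. If $J_\lambda$ is scalar there, this plane is $\lambda^\perp$. If not, $\lambda$ is one of its two eigenlines. This proves the claim.

The decomposable locus of $S$ is thus countable. It is closed, so it is finite. Lemmas~\ref{lem:cut} and~\ref{lem:kodaira} give a Kodaira fibration of type (3).

\section{The fibrations with a fixed elliptic curve}\label{sec:fixed}

Throughout this section, $E$ is an elliptic curve without complex multiplication.

\subsection{Gluing}\label{subsec:gluing}
We use the standard gluing of complementary abelian subvarieties. For genus-two covers of an elliptic curve it appears in the work of Xiao~\cite{Xiao} and of Frey and Kani~\cite{FK}.

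Let $(A,L)$ be an abelian surface with a polarization of type $(1,d)$, where $d\ge2$. The kernel $K(L)$ of the polarization is isomorphic to $(\ZZ/d)^2$. Choose an isomorphism $K(L)\to E[d]$ that inverts the commutator pairings. Its graph is maximal isotropic for the product of $L$ and the degree-$d$ polarization of $E$. Hence this product polarization descends to a principal polarization $\Theta$ on
\begin{equation}\label{eq:glue}
 J=(A\times E)/\text{graph}.
\end{equation}
Both $A$ and $E$ embed in $J$, with $\Theta|_A=L$ and $\Theta\cdot E=d$. The construction works in families after a finite \'etale base change.

\begin{lemma}\label{lem:glue}
If $J$ is decomposable, then $\Hom(E,A)\ne0$ or $A$ contains an elliptic curve of $L$-degree one. The second case is impossible when $L$ is a sum of two ample classes.
\end{lemma}

\begin{proof}
Let $E'\subset J$ be an elliptic curve of degree one. If $\Hom(E,A)=0$, then $E'=E$ or $E'\subset A$. The first possibility is excluded by $d\ge2$. Finally, a sum of two ample classes has degree at least two on every curve.
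\end{proof}

\subsection{Types (5) and (6)}\label{subsec:type56}
Let $\mathcal A\to S$ be the universal abelian surface over a Hilbert modular surface for $F$, or over a Shimura curve for $D$, with a level structure. The N\'eron--Severi group $N$ of a very general fiber has rank two or three. The monodromy acts trivially on $N$, since it commutes with the endomorphisms and preserves a polarization.

Choose a primitive ample class $L_1\in N$, and a class $M$ such that $L_1,M$ are part of a basis of $N$. For large $n$, the class
\[
 L=nL_1+M=L_1+\bigl((n-1)L_1+M\bigr)
\]
is primitive and is a sum of two ample classes. It has type $(1,d)$ with $d\ge2$. Form the family~\eqref{eq:glue} with this polarization.

By Lemma~\ref{lem:glue}, a decomposable fiber has $\Hom(E,\mathcal A_s)\ne0$. Neither $F$ nor $D$ acts on an elliptic curve up to isogeny, so $\mathcal A_s$ is then isogenous to $E^2$.

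In type (5) this happens at countably many points. The decomposable locus is therefore finite, and so is the Baily--Borel boundary. Lemmas~\ref{lem:cut} and~\ref{lem:kodaira} apply.

In type (6) it never happens, since $D$ does not embed in $\End^0(E^2)=M_2(\QQ)$. The Shimura curve is complete, and we apply Lemma~\ref{lem:kodaira} with $\Gamma=S$.

\subsection{A modular function in degree seven}\label{subsec:function}
Let $A_{1,7}$ be the moduli space of abelian surfaces with a polarization of type $(1,7)$. Its Satake compactification $A_{1,7}^*$ is a normal projective threefold with a boundary of dimension one. We use the paramodular coordinates
\[
 Z=\begin{pmatrix}\tau&z\\z&\omega\end{pmatrix},\qquad
 A_Z=\CC^2\big/\bigl(Z\ZZ^2+(\ZZ\oplus\tfrac17\ZZ)\bigr),
\]
in which $L$ has Hermitian form $7(\operatorname{Im}Z)^{-1}$. For integers $a,b$ with $b^2-28a>0$, let $H(a,b)\subset A_{1,7}$ be the Humbert surface
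\[
 a\tau+bz+7\omega=0.
\]
It is unchanged under $(a,b)\mapsto(a,-b)$ and under
\begin{equation}\label{eq:shift}
 (a,b)\longmapsto(a+bj+7j^2,\ b+14j),\qquad j\in\ZZ.
\end{equation}

We need the following case of the product formula of Borcherds, in the form given by Gritsenko and Nikulin~\cite[Theorem~2.1]{GN}. Let $\phi=\sum c(n,l)q^nr^l$ be a weak Jacobi form of weight $0$ and index $7$ with integer coefficients. Then there is a meromorphic modular form of weight $c(0,0)/2$, with a character of finite order, for the paramodular group extended by the involution $(\tau,z,\omega)\mapsto(7\omega,z,\tau/7)$. On the quotient by this extended group, its divisor consists of the images of the surfaces $H(a,b)$, with multiplicities $\sum_{k\ge1}c(k^2a,kb)$.

Take
\[
 \phi=\Delta\,\phi_{-2,1}^6\,\phi_{0,1}=q\,(r-2+r^{-1})^6(r+10+r^{-1})+O(q^2).
\]
Here $\Delta$ is the discriminant form, and $\phi_{-2,1},\phi_{0,1}$ are the standard weak Jacobi forms of index one~\cite[Section~9]{EZ}. The coefficients $c(n,l)$ are integers. They are even in $l$, invariant under~\eqref{eq:shift}, and zero for $n\le0$.

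Suppose that $c(n,l)\ne0$ and $l^2-28n>0$. We may arrange that $0\le l\le7$. Then $n\ge1$, and $(n,l)$ is $(1,6)$ or $(1,7)$. The discriminants $l^2-28n$ are $8$ and $21$. Both are fundamental, so only $k=1$ contributes to the multiplicities. Moreover $c(1,6)=-2$ and $c(1,7)=1$, and the involution preserves $H(1,6)$ and $H(1,7)$.

Since $c(0,0)=0$, a power of the product is a rational function $\Phi$ on $A_{1,7}^*$. Its divisor has support
\[
 H=\overline{H(1,6)}\cup\overline{H(1,7)}.
\]
In particular $\Phi$ is nonconstant. By normality, it is regular and invertible outside $H$.

\begin{lemma}\label{lem:humbert}
On $H(1,6)$ and $H(1,7)$, the polarization is a sum of two ample classes, and $\End^0(A_Z)$ contains a real quadratic field.
\end{lemma}

\begin{proof}
Let $b=6$ or $7$, and put
\[
 R=\begin{pmatrix}b/7&1\\-1/7&0\end{pmatrix}.
\]
The equation $\tau+bz+7\omega=0$ says that $RZ=ZR^{T}$. So $R$ is an element of $\End^0(A_Z)$, and it generates $\QQ(\sqrt{b^2-28})$. The matrix $7(\operatorname{Im}Z)^{-1}R$ is real and symmetric. The imaginary part of the corresponding Hermitian form vanishes on $Z\ZZ^2$ and on $\ZZ\oplus\frac17\ZZ$. Up to sign, it pairs these two lattices by the integer matrix
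\[
 7R\begin{pmatrix}1&0\\0&1/7\end{pmatrix}=\begin{pmatrix}b&1\\-1&0\end{pmatrix}.
\]
It therefore defines a class $M\in\operatorname{NS}(A_Z)$, with
\[
 M\cdot L=7\operatorname{tr}R=b,\qquad M^2=14\det R=2.
\]
Also $(L-M)\cdot L=14-b>0$ and $(L-M)^2=16-2b>0$. So $M$ and $L-M$ are ample.
\end{proof}

The real quadratic field acts on the rational character group of the toric part of any semiabelian limit. So the toric rank cannot be one. It follows that $H$ meets the boundary of $A_{1,7}^*$ only in its finitely many zero-dimensional cusps.

\subsection{Type (4)}\label{subsec:type4}
Let $P\subset A_{1,7}$ be the locus of surfaces containing an elliptic curve of degree one. Such a surface is a product $E'\times E''$ with the product polarization of degrees $1$ and $7$. Thus $P$ is the image of the affine plane with coordinates $j(E'),j(E'')$. By Lemma~\ref{lem:humbert}, $P$ is disjoint from $H$. So $\Phi|_P$ pulls back to an invertible polynomial, and \emph{$\Phi$ is constant on $P$}.

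Choose an irreducible finite cover $S\to A_{1,7}$ that carries the family~\eqref{eq:glue}. Let $W\subset A_{1,7}$ be the image of its decomposable locus. This is a closed set. By Lemma~\ref{lem:glue}, every point of $W\setminus P$ has $E$ as an isogeny factor. Such points lie on countably many curves. Hence
\[
 W\cup(A_{1,7}^*\setminus A_{1,7})\subset P\cup C_1\cup\dots\cup C_k\cup\{\text{finitely many points}\},
\]
where each $C_i$ is an irreducible boundary curve, or an irreducible curve whose general point has the factor $E$.

No $C_i$ is contained in $H$. We have seen this for the boundary curves. For the others, a surface with real multiplication and with the factor $E$ is isogenous to $E^2$, and there are only countably many of these. So $\Phi$ is regular at the general point of each $C_i$. Consequently $C_i$ lies in the closure of at most one level set of $\Phi$ on $A_{1,7}^*\setminus H$.

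Choose a very general point $x\in A_{1,7}$. Let $\Sigma\subset A_{1,7}^*$ be the closure of a component of $\{\Phi=\Phi(x)\}$ through $x$. The surface $\Sigma$ is disjoint from $P$ and contains none of the $C_i$. So it meets $W$ and the boundary in finitely many points. Lemma~\ref{lem:cut}, applied to $\Sigma$, gives a complete curve through $x$ in $A_{1,7}\setminus W$. Lift it to $S$. The abelian surface at $x$ has Hodge group $\Sp_4$, so Lemma~\ref{lem:kodaira} gives a fibration of type (4). This completes the proof of Theorem~A.

\section{The dihedral fibrations}\label{sec:dihedral}

\subsection{The covers}\label{subsec:covers}
Let $p\ge11$ be prime and let $g=(p-1)/2$. The dihedral group $D_p$ acts on $\FF_p$. Its reflections $r_a(x)=a-x$ each have one fixed point and $g$ orbits of size two. Let $\widetilde Y\to\PP^1$ be a connected $D_p$-cover with six branch points, all with reflections as monodromy. Put
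\[
 Y=\widetilde Y/\langle r_0\rangle.
\]
This is the degree-$p$ cover with fiber $\FF_p$, and it has genus $g$ by Riemann--Hurwitz.

Let $\rho$ be a nontrivial rotation. Then $\rho+\rho^{-1}$ commutes with $r_0$ and acts on $H^1(Y,\QQ)=H^1(\widetilde Y,\QQ)^{r_0}$. The operator $1+\rho+\dots+\rho^{p-1}$ vanishes on this space, because $\widetilde Y/D_p=\PP^1$. So
\[
 F=\QQ(\cos(2\pi/p))\subset\End^0(\operatorname{Jac}Y).
\]
These curves and their real multiplication are well known; see Ellenberg~\cite{Ell}.

The curve $\widetilde Y$ is an \'etale cyclic cover of the genus-two curve $\widetilde Y/\langle\rho\rangle$. Conversely, every connected \'etale cyclic cover of degree $p$ of a genus-two curve is dihedral over $\PP^1$. These covers form an irreducible family, since $\Sp_4(\FF_p)$ is transitive on nonzero vectors. Let $\mathcal V\subset\Mbar_g$ be the closure of the locus of the curves $Y$. It is irreducible, of dimension at most three.

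We use the space $\overline{\mathcal H}$ of admissible $D_p$-covers with this branching~\cite{ACV}. It is finite over $\Mbar_{0,6}$, and the smooth covers are dense in it. Dividing by $r_0$ and stabilizing gives a surjective morphism $\overline{\mathcal H}\to\mathcal V$.

\subsection{The degenerations}\label{subsec:degenerations}

\begin{lemma}\label{lem:boundary}
The closed set $\mathrm t(\mathcal V\setminus M_g)$ has dimension at most one.
\end{lemma}

\begin{proof}
The covers whose base has at least two nodes form a subset of $\overline{\mathcal H}$ of dimension at most one. So we need only consider a base with exactly one node. The node divides the branch points as $2+4$ or $3+3$.

First suppose that the division is $2+4$ and that the two reflections are distinct. The monodromy at the node is a nontrivial rotation. Over the component with four branch points, the degree-$p$ cover is then connected, and its genus $g'$ satisfies
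\[
 2g'-2=-2p+4g+(p-1)=2g-2.
\]
This component carries the whole genus. So the stable model is smooth.

In the remaining cases, the monodromy at the node is trivial or a reflection. Counting the node, each component of the base has two or four branch points, all with reflections as monodromy. With two branch points, all curves above it are rational. With four, its monodromy group is $D_p$ or has order two. If the group is $D_p$, the cover is connected with $2g'-2=-2p+4g=-2$, so it is rational. If the group has order two, the cover consists of a rational curve and $g$ copies of one elliptic curve $E_0$. This last case can occur on at most one side, since the arithmetic genus is $g$.

Thus the Jacobian of the normalization is $0$ or $E_0^g$, with the product polarization. These points form a set of dimension one in $A_g^*$.
\end{proof}

\subsection{The dimension}\label{subsec:dimension}
The following fact can also be obtained from the work of Albano and Pirola~\cite{AP}. We give a direct proof.

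\begin{lemma}\label{lem:dimension}
The variety $\mathcal V$ has dimension three.
\end{lemma}

\begin{proof}
Consider the division $3+3$ with monodromy $(r_0,r_0,r_0\mid r_0,r_1,r_1)$. Over the first component there are $g$ copies of an arbitrary elliptic curve $E_0$. Over the second, the Galois cover is an elliptic curve $E_1$, on which the rotations act as translations by a subgroup $N$ of order $p$. Take as origin the fixed point of $r_0$ over the node. Any pair $(E_1,N)$ occurs. The stable model is the rational curve $E_1/\pm1$, with a copy of $E_0$ attached at each of the $g$ points of $(N\setminus0)/\pm1$.

The configuration of these $g\ge5$ points is not constant. To see this, take $E_1=\CC^*/u^{p\ZZ}$ and $N=\langle u\rangle$, with $u$ small. A coordinate on $E_1/\pm1$ is
\[
 \xi(w)=\sum_{n\in\ZZ}\frac{u^{pn}w}{(1-u^{pn}w)^2}.
\]
For $1\le k\le g$ we have $\xi_k:=\xi(u^k)=u^k+O(u^{k+1})$. Hence
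\[
 \frac{(\xi_1-\xi_2)(\xi_3-\xi_4)}{(\xi_1-\xi_3)(\xi_2-\xi_4)}=u+O(u^2).
\]
Varying $u$ and $E_0$ gives a two-dimensional family in $\mathcal V\setminus M_g$. This is a proper closed subset of the irreducible variety $\mathcal V$, so $\dim\mathcal V=3$.
\end{proof}

\subsection{The endomorphisms}\label{subsec:endomorphisms}

\begin{lemma}\label{lem:end}
For a very general $Y\in\mathcal V$ we have $\End^0(\operatorname{Jac}Y)=F$.
\end{lemma}

\begin{proof}
Let $T_p$ be the polynomial with $T_p(w+w^{-1})=w^p+w^{-p}$. For $c\ne\pm2$ consider the curves
\[
 Y_c\colon y^2=T_p(x)-c
\]
of Tautz, Top and Verberkmoes~\cite{TTV}. The cover $T_p$ is dihedral, with reflections over $\pm2$ and a rotation over $\infty$. The map $y\colon Y_c\to\PP^1$ is its pullback by $y\mapsto y^2+c$. It therefore has four reflections and one nontrivial rotation as monodromy. Write this rotation as a product of two reflections, and attach a component with these two branch points. We obtain an admissible cover of the first kind in the proof of Lemma~\ref{lem:boundary}, with stable model $Y_c$. Thus $Y_c\in\mathcal V$.

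Let $c\to\infty$ and rescale $x$ and $y$. We find that $y^2=x^p-1$ also lies in $\mathcal V$. Its Jacobian is simple, with endomorphism algebra $\QQ(e^{2\pi i/p})$~\cite[Section~8.4]{ShT}. By specialization, $\End^0(\operatorname{Jac}Y)$ embeds in this field. It contains $F$, which has index two. It is not the whole field, because only countably many Jacobians have complex multiplication.
\end{proof}

\subsection{The fibration}\label{subsec:proof-B}
By Lemma~\ref{lem:dimension} and the Torelli theorem, $\mathrm t(\mathcal V)$ is a projective threefold. By Lemmas~\ref{lem:boundary} and~\ref{lem:cut}, its very general point lies on a complete curve that misses $\mathrm t(\mathcal V\setminus M_g)$. The preimage of this curve is a complete curve in $\mathcal V\cap M_g$ through a very general $Y$.

By Lemma~\ref{lem:end}, $\End^0(\operatorname{Jac}Y)=F$, so the Jacobian is simple. An abelian variety whose endomorphism algebra is a totally real field $F$ of degree equal to its dimension has Hodge group $\Res_{F/\QQ}\SL_2$~\cite[Theorem~1]{Rib}. Apply Lemma~\ref{lem:kodaira} to a component of the level-three cover of $\mathcal V\cap M_g$. It gives a Kodaira fibration with $G_f=\Res_{F/\QQ}\SL_2$. Its very general fiber has the same Hodge group as $Y$, and hence the same endomorphism algebra. This proves Theorem~B.

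\begin{thebibliography}{99}
\bibitem{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.
\bibitem{AP} A.~Albano and G.~P.~Pirola, \emph{Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. \textbf{195} (2016), 1255--1268.
\bibitem{And} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.
\bibitem{Ara} D.~Arapura, \emph{Toward the structure of fibered fundamental groups of projective varieties}, J. \'Ec. polytech. Math. \textbf{4} (2017), 595--611.
\bibitem{Bre} C.~Bregman, \emph{On Kodaira fibrations with invariant cohomology}, Geom. Topol. \textbf{25} (2021), 2385--2404.
\bibitem{Cat} F.~Catanese, \emph{Kodaira fibrations and beyond: methods for moduli theory}, Jpn. J. Math. \textbf{12} (2017), 91--174.
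\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, Boston, 1985.
\bibitem{Ell} J.~S.~Ellenberg, \emph{Endomorphism algebras of Jacobians}, Adv. Math. \textbf{162} (2001), 243--271.
\bibitem{Fla} L.~Flapan, \emph{Monodromy of Kodaira fibrations of genus $3$}, Math. Nachr. \textbf{295} (2022).
\bibitem{FK} G.~Frey and E.~Kani, \emph{Curves of genus $2$ covering elliptic curves and an arithmetical application}, in: Arithmetic algebraic geometry (Texel, 1989), Progr. Math. 89, Birkh\"auser, Boston, 1991, 153--176.
\bibitem{GN} V.~A.~Gritsenko and V.~V.~Nikulin, \emph{Automorphic forms and Lorentzian Kac--Moody algebras, II}, Internat. J. Math. \textbf{9} (1998), 201--275.
\bibitem{GR} S.~Grushevsky and C.~Ritzenthaler, \emph{A complete curve of genus $5$ in the moduli space of curves of genus $3$ and related questions}, preprint, arXiv:2607.13486 (2026).
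\bibitem{Kod} K.~Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.
\bibitem{MZ} B.~Moonen and Yu.~Zarhin, \emph{Hodge classes on abelian varieties of low dimension}, Math. Ann. \textbf{315} (1999), 711--733.
\bibitem{Nam} Y.~Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973), 197--259.
\bibitem{OU} F.~Oort and K.~Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.
\bibitem{Rib} K.~A.~Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. \textbf{105} (1983), 523--538.
\bibitem{ST} N.~Salter and B.~Tshishiku, \emph{Arithmeticity of the monodromy of some Kodaira fibrations}, Compos. Math. \textbf{156} (2020), 114--157.
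\bibitem{ShT} G.~Shimura and Y.~Taniyama, \emph{Complex multiplication of abelian varieties and its applications to number theory}, Math. Soc. Japan, Tokyo, 1961.
\bibitem{TTV} W.~Tautz, J.~Top and A.~Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. \textbf{43} (1991), 1055--1064.
\bibitem{Xiao} G.~Xiao, \emph{Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer-Verlag, Berlin, 1985.
\end{thebibliography}
\end{document}
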